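\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\Large\bfseries The Joint Classical and Continuum Limit\\[1mm] of Lattice Loop Quantum Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how fast the lattice can be refined during the classical limit $t\to0$ of lattice Loop Quantum Gravity. On the lattice of spacing $2^{-n}$ we ask a state to reproduce fluxes, areas, volumes, the Hamilton and diffeomorphism constraints, and the holonomies of paths with at most $2^k$ straight pieces. This is possible if and only if $\kappa=t\,4^n2^{k/2}(n-k+1)$ tends to zero. Up to constants and the discretization error, $\kappa$ is the smallest error that any state can have. Products of coherent states over the edges reach this threshold only when $n-k$ is bounded. The same threshold holds for gauge invariant observables in states which solve the Gauss constraint exactly. In particular, no choice of states gives a uniform continuum limit at fixed $t$.
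\end{abstract}

\section{Introduction}

A lattice version of Loop Quantum Gravity (LQG, see \cite{AL}) must pass through two limits before it can be compared with General Relativity. One is the classical limit $t\to0$, where $t$ is the squared Planck length in macroscopic units. The other is the continuum limit, where the spacing $2^{-n}$ goes to zero. Aastrup and Grimstrup \cite{AG}, building on \cite{AGNP}, formulated LQG over nested cubic lattices. They found states in which the holonomy, flux, area, volume and constraint operators have the right expectation values in the iterated limit $\lim_n\lim_t$, and they left open whether the order can be reversed. In this paper we find all the ways in which the two limits can be combined, when the approximation is required to be uniform over the lattice.

The answer depends on a single number. If holonomies are tested on paths with at most $2^k$ straight pieces, this number is
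$$\kappa=t\,4^n\,2^{k/2}\,(n-k+1).$$
For small $\kappa$ we construct states with error at most $C(\kappa+2^{-n})$, and we prove that every state has error at least $c\min(1,\kappa)-4^{-n}$. We also show that imposing the Gauss constraint does not move the threshold $\kappa\to0$.

Most earlier work concerns products, over the edges of a graph, of Hall's coherent states \cite{Hall,TW}. Their expectation values and matrix elements have been expanded in $t$ \cite{GT,ZSH,LL}, and their gauge invariant projections were studied in \cite{BT}. The article closest to our question is \cite{STW}. By balancing the errors of these states, it argues that the spacing should be a weighted geometric mean of the Planck length and the macroscopic scale, so that the two limits merge. On the negative side, Lan\'ery and Thiemann \cite{LT2} proved that for the gauge group $\mathbb R$ no state gives finite variance to all of the uncountably many holonomies and fluxes. Their remarks on $SU(2)$ are heuristic. In \cite{LT4}, following \cite{OPS}, they build states from coarse to fine scales on a countable algebra.

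What is new here is that the optimization runs over all states, for the group $SU(2)$, and that the upper and lower bounds match. Product states turn out not to be optimal. For straight paths they need $t\,2^{5n/2}\to0$, while $t\,n4^n\to0$ suffices.

Several tools are borrowed. The labeling of a line by left halves is that of \cite{AG,AGNP}. Putting independent noise on dyadic intervals is the binary tree mechanism of differential privacy \cite{DNPR,CSS}. The logarithm in our lower bound is that of triangular truncation \cite{KP}, which plays the same role for privacy in \cite{HUU}, and we detect it with Petermichl's dyadic shift \cite{Pet}. The idea of adding up many Heisenberg inequalities appears in \cite{LT2}.

Sections 2 and 3 fix the classical and the quantum setup and state the results. The states are built in section 4. Section 5 treats the flux, area and volume operators, and section 6 the Hamilton constraint. The lower bounds are proved in section 7, and the Gauss constraint is solved in section 8. Section 9 contains a discussion.

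\section{The classical variables}

We begin by fixing conventions. Space is the torus $\Sigma=\mathbb R^3/\mathbb Z^3$. We identify $G=SU(2)$ with the unit quaternions and $\mathfrak{su}(2)=\mathbb R^3$ with the imaginary ones, and we write $x\cdot y=\re(\bar xy)$. The following smooth fields are fixed throughout:
\begin{itemize}
\item a connection $A_i$, with curvature $F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j]$;
\item a densitized triad $E^i$, with $\det E^i_a\neq0$ everywhere;
\item a lapse $N$ and a shift $N^i$.
\end{itemize}
The positive constants $c$, $C$ and those implied by $O(\cdot)$ depend only on these fields. The smeared sum of the Euclidean Hamilton constraint and the diffeomorphism constraint is
$$H=\int_\Sigma\sum_{i\neq j}\big(N\,E^i\times E^j+N^iE^j\big)\cdot F_{ij}\;d^3x .$$
The Gauss constraint reads $\sum_i(\partial_iE^i+[A_i,E^i])=0$.

The classical holonomy along a path $p$ is denoted $U_p$. Our convention is that $U_{pq}=U_pU_q$ when $p$ is followed by $q$, and that $U_p=1+rA_i+O(r^2)$ for a segment of length $r$ in direction $i$. For a surface $S$ in a plane $x_i=\text{const}$, and for a region $R$, the flux, area and volume are
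$$F^S=\int_SE^i,\qquad A(S)=\int_S|E^i|,\qquad V(R)=\int_R\sqrt{|\det E|}.$$

\section{The kinematical Hilbert space and the error of a state}

\subsection{The Hilbert space and the operators}

Let $\Gamma_m$ be the cubic lattice of spacing $2^{-m}$, with edges directed along the axes, and let $\ca_m$ be the product of one copy of $G$ for each edge. The Hilbert space of \cite{AG} is the inductive limit of the spaces $L^2(\ca_m)$, taken with Haar measure. A \emph{state} is a unit vector $\psi\in C^\infty(\ca_m)$ for some $m$, and $\langle\,\cdot\,\rangle$ is the expectation value in it. The holonomy $h_p$ is a quaternion valued function, which acts by multiplication.

For $\xi\in\mathfrak{su}(2)$ let $\cl^e_\xi$ and $\cR^e_\xi$ generate the flows $h_e\mapsto h_ee^{s\xi}$ and $h_e\mapsto e^{s\xi}h_e$. If $e_-$ and $e_+$ are the edges entering and leaving the vertex $v$ in direction $i$, put
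$$\xi\cdot\hat F^i(v)=-\frac{\ii t}{2}\big(\cl^{e_-}_\xi+\cR^{e_+}_\xi\big),\qquad |\hat F^i(v)|=\Big(\sum_a\hat F^i_a(v)^2\Big)^{1/2},$$
and
$$\hat F^S=\sum_{v\in S}\hat F^i(v),\qquad \hat A_S=\sum_{v\in S}|\hat F^i(v)|,\qquad \hat V_R=\sum_{v\in R}\sqrt{|\det\hat F^i_a(v)|}.$$
The sums run over the vertices of $\Gamma_m$ and are compatible with refinement. These operators preserve the finite dimensional joint eigenspaces of the edge Casimirs, which defines them as self-adjoint operators. Up to constant factors they are the operators of \cite{AG}, written in the edge variables. The correction factors used there, such as $8/7$, are not needed for our states. The constraint operator $\hat H$ is defined in section 6.

\subsection{The error of a state}

Fix $n\geq2$ and $0\leq k\leq n$, and write
$$\epsilon=2^{-n},\qquad K=2^k,\qquad d=n-k+1,\qquad\kappa=t\epsilon^{-2}\sqrt K\,d .$$
Let $\cp$ be the set of paths in $\Gamma_n$ which have length at most $1$, use no edge twice, and consist of at most $K$ straight pieces. Let $S$ and $R$ range over the half-open coordinate rectangles and boxes with corners at vertices of $\Gamma_n$. The \emph{error} $\delta(\psi)$ is the largest of the numbers
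$$|\langle h_p\rangle-U_p|\quad(p\in\cp),\qquad|\langle\hat F^S\rangle-F^S|,$$
$$|\langle\hat A_S\rangle-A(S)|,\qquad|\langle\hat V_R\rangle-V(R)|,\qquad|\langle\hat H\rangle-H| .$$
The state itself may live on a lattice much finer than $\Gamma_n$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] If $\kappa\leq c$, there is a state on $\Gamma_n$ with $\delta(\psi)\leq C(\kappa+\epsilon)$. The mean square deviations of $h_p$, $\hat F^S$, $\hat A_S$ and $\hat V_R$ from their classical values obey the same bound.
\item[(ii)] Every state has $\delta(\psi)\geq c\min(1,\kappa)-\epsilon^2$.
\item[(iii)] Every state which is a tensor product over the edges of $\Gamma_n$ has $\delta(\psi)\geq c\min(1,t\epsilon^{-5/2})-\epsilon^2$, whatever the value of $k$.
\end{enumerate}
\end{theorem}

Hence along a sequence $(n,k,t)$ with $n\to\infty$ one can achieve $\delta\to0$ if and only if $\kappa\to0$.

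Fluxes and open holonomies are not gauge invariant. We define $\delta^{\rm inv}(\psi)$ by dropping them from the list and including instead the Wilson loop errors $|\langle\re h_p\rangle-\re U_p|$ for closed $p\in\cp$.

\begin{theorem}\label{gauss}
Let $(A,E)$ satisfy the Gauss constraint, and consider a sequence $(n,k,t)$ with $n\to\infty$ and $k\geq2$. There are gauge invariant states with $\delta^{\rm inv}\to0$ if and only if $\kappa\to0$.
\end{theorem}

\section{The semi-classical states}

This section constructs the state of Theorem \ref{main}(i). It is a tensor product over the closed straight lines of $\Gamma_n$, but the edges of one line are in general entangled. We assume that $\kappa$ is small.

\subsection{The labeling}

Cut every line into blocks of $B=2^{n-\max(k,1)}$ edges, and number the vertices of a block $0,\dots,B$. For $1\leq x\leq B$ let $\beta(x)$ be the largest power of two dividing $x$, and put $I_x=[x-\beta(x),x]$. These intervals have the following properties.
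\begin{enumerate}
\item The $h_I$ are coordinates on $\ca_n$ in which the measure is again the product Haar measure. The variables $h_{I_1},\dots,h_{I_x}$ determine the first $x$ edge holonomies of their block.
\item An edge lies in at most $d$ intervals. A vertex is an end point of at most $6d$ intervals.
\item The holonomy of a segment inside a block is a product of at most $2d$ factors $h_I^{\pm1}$, with distinct $I$. To each $I$ one can assign at most two edges such that $h_I$ occurs only for segments containing one of them.
\end{enumerate}
Property 1 holds because $h_{I_x}$ is the $x$'th edge holonomy multiplied on the left by a function of the earlier ones. Property 2 holds because the intervals are dyadic and have at most $d$ different lengths.

For property 3, iterate $h_{[0,x]}=h_{[0,x-\beta(x)]}h_{I_x}$. This writes $h_{[0,x]}$ as a product of at most $d$ factors, and $h_{I_y}$ is among them exactly when $y\leq x<y+\beta(y)$. The factors preceding $h_{I_y}$ depend only on $y$, so all common factors cancel in $h_{[x,x']}=h_{[0,x]}^{-1}h_{[0,x']}$. If $h_{I_y}$ survives, exactly one of $x,x'$ lies in $[y,y+\beta(y))$. Then $[x,x']$ contains the edge ending at $y$ or the edge ending at $y+\beta(y)$.

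\subsection{The amplitude and the holonomies}

Let $f(w)$ be the multiple of $\exp(-|w-1|^2/\sigma^2)$ which is positive and has norm one in $L^2(G)$. Define
$$\varrho=\prod_If(w_I),\qquad w_I=h_IU_I^{-1},\qquad\sigma^2=\frac{\kappa}{Kd}.$$
The width is chosen so that
\begin{equation}\label{balance}
Kd\,\sigma^2=\kappa,\qquad t^2d/\sigma^2=\epsilon^4\kappa .
\end{equation}
Let $\bbE$ and $\Var$ refer to the probability density $\varrho^2$. By property 1 the $w_I$ are independent. Their law is invariant under inversion, so $\bbE w_I$ is real, and it is positive. Comparison with a Gaussian integral gives
\begin{equation}\label{onecopy}
\bbE|w_I-1|^2\leq C\sigma^2,\qquad\bbE|\nabla\log f(w_I)|^2\leq C\sigma^{-2}.
\end{equation}

\begin{lemma}\label{hol}
For $p\in\cp$ we have $|\bbE h_p-U_p|\leq C\kappa$ and $\bbE|h_p-U_p|^2\leq C\kappa$. If $p$ is straight and of length at most $\frac12$, then $\bbE h_p=\lambda_pU_p$ with $1-C\kappa\leq\lambda_p\leq1$.
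\end{lemma}

\begin{proof}
The corners and the block boundaries cut $p$ into at most $2^n/B+2K\leq4K$ segments with no common edge. By property 3, $h_p$ is a word in at most $8Kd$ of the variables $w_I$, with coefficients in $G$, and each variable occurs at most twice. The word equals $U_p$ when all $w_I=1$.

Following Lindeberg, we replace the variables by $1$ one at a time. As a function $\omega(w)$ of one variable, the word has second derivatives bounded by an absolute constant. Hence
$$|\tfrac12\omega(w)+\tfrac12\omega(w^{-1})-\omega(1)|\leq C|w-1|^2 .$$
By inversion symmetry and (\ref{onecopy}), each replacement changes the mean by at most $C\sigma^2$. The total change is at most $CKd\sigma^2=C\kappa$. The second bound follows from
\begin{equation}\label{meansq}
\langle|h_p-U_p|^2\rangle=2\,U_p\cdot(U_p-\langle h_p\rangle)\leq2\,|\langle h_p\rangle-U_p|,
\end{equation}
which holds in every state.

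A straight path of length at most $\frac12$ meets each block in at most one segment. No variable is then repeated, and the mean factorizes into a positive number times $U_p$.
\end{proof}

\subsection{The phase and the momenta}

For an edge $e$ in direction $i$, let $E_e$ be the value of $E^i$ at its initial vertex. Since $\kappa$ is small, $\lambda_e\geq\frac12$. The semi-classical state is
\begin{equation}\label{state}
\psi=\varrho\,e^{\ii\Phi/t},\qquad\Phi=\epsilon^2\sum_e\lambda_e^{-1}\,E_e\cdot(h_eU_e^{-1}).
\end{equation}
The phase does not affect Lemma \ref{hol}. If $X$ is a real vector field preserving Haar measure, then $-\ii tX\psi=(X\Phi-\ii tX\log\varrho)\psi$ and $\bbE X\log\varrho=0$. So the operator $-\ii tX$ has mean $\bbE X\Phi$ and variance
\begin{equation}\label{var}
\Var(X\Phi)+t^2\,\bbE(X\log\varrho)^2 .
\end{equation}

\begin{lemma}\label{mom}
For $|\xi|=1$ the operators $-\ii t\cR^e_\xi$ and $-\ii t\cl^e_\xi$ have the means $\epsilon^2\xi\cdot E_e$ and $\epsilon^2\xi\cdot(U_e^{-1}E_eU_e)$. Their variances are at most $C\epsilon^4\kappa$.
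\end{lemma}

\begin{proof}
We have
$$\cR^e_\xi\Phi=\epsilon^2\lambda_e^{-1}E_e\cdot(\xi h_eU_e^{-1}),\qquad\cl^e_\xi\Phi=\epsilon^2\lambda_e^{-1}E_e\cdot(h_e\xi U_e^{-1}).$$
Lemma \ref{hol} gives the means and bounds the first term of (\ref{var}).

For the second term let $e=[x-1,x]$. The field $\cR^e_\xi$ moves only the $w_I$ with $I\ni e$, and these intervals are of the form $I_y$ with $y\geq x$. It multiplies $w_I$ on the left by $u_I\xi u_I^{-1}$, where $u_I$ is the holonomy from the beginning of $I$ to $x-1$. Condition on $w_{I_1},\dots,w_{I_{x-1}}$. By property 1 this fixes every $u_I$. Then $\cR^e_\xi\log\varrho$ is a sum of at most $d$ independent terms with mean zero, and by (\ref{onecopy}) and (\ref{balance})
$$t^2\,\bbE(\cR^e_\xi\log\varrho)^2\leq Ct^2d/\sigma^2=C\epsilon^4\kappa .$$
The same bound holds for $\cl^e_\xi$, since $\sum_a(\cl^e_a\log\varrho)^2=\sum_a(\cR^e_a\log\varrho)^2$ pointwise.
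\end{proof}

\section{The flux, area and volume operators}

Next we evaluate the geometric operators in the state (\ref{state}). Only vertices of $\Gamma_n$ contribute. At such a vertex put $Y^i=\epsilon^{-2}\hat F^i(v)$. Lemma \ref{mom} gives
\begin{equation}\label{Y}
\langle Y^i_a\rangle=E^i_a(v)+O(\epsilon),\qquad\|(Y^i_a-E^i_a(v))\psi\|^2\leq C(\kappa+\epsilon^2).
\end{equation}
Each of the three operators is a Riemann sum of local operators, with total weight at most one. The classical Riemann sums have error $O(\epsilon)$. By the triangle inequality it is therefore enough to prove the bounds of Theorem \ref{main}(i) at a single vertex.

\subsection{The flux operator}

Here $\hat F^S=\epsilon^2\sum_vY^i$, and the bounds are those in (\ref{Y}).

\subsection{The area operator}

Let $X_1,X_2,X_3$ be Hermitian matrices and $\nu$ a real unit vector. The Cauchy--Schwarz inequality gives $(\sum_a\nu_aX_a)^2\leq\sum_aX_a^2$. Since the square root is operator monotone,
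\begin{equation}\label{op}
\sum_a\nu_aX_a\leq\Big(\sum_aX_a^2\Big)^{1/2}.
\end{equation}
With $y=E^i(v)$ we obtain
$$\frac{y\cdot Y^i}{|y|}\leq|Y^i|\leq\frac{|y|^2+|Y^i|^2}{2|y|}.$$
By (\ref{Y}), $\langle|Y^i|^2\rangle=|y|^2+O(\kappa+\epsilon)$, and so $\langle|Y^i|\rangle=|y|+O(\kappa+\epsilon)$. Expanding the square then gives $\langle(|Y^i|-|y|)^2\rangle=O(\kappa+\epsilon)$.

\subsection{The volume operator}

Put $Z=\det Y^i_a$ and $\zeta=\det E(v)$, so that $\hat V_R=\epsilon^3\sum_v\sqrt{|Z|}$. The operators $Y^1,Y^2,Y^3$ act on three different lines, and $\psi$ is a product over lines. Hence (\ref{Y}) gives
$$\langle Z\rangle=\zeta+O(\epsilon),\qquad\|(Z-\zeta)\psi\|^2\leq C(\kappa+\epsilon^2).$$
Since $|\zeta|$ is bounded below, the function $g(x)=\sqrt{|x|}$ satisfies, for all real $x$,
\begin{equation}\label{sqrt}
|g(x)-g(\zeta)|\leq C|x-\zeta|,\quad|g(x)-g(\zeta)-g'(\zeta)(x-\zeta)|\leq C(x-\zeta)^2 .
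\end{equation}
By the spectral theorem both $\langle g(Z)\rangle-g(\zeta)$ and $\langle(g(Z)-g(\zeta))^2\rangle$ are $O(\kappa+\epsilon)$.

\section{A Hamilton constraint}

As in \cite{AG}, we treat the Hamilton and diffeomorphism constraints as one operator and leave out the inverse determinant. Unlike \cite{AG}, we move the loop one lattice step away from the fluxes, which removes the ordering problem.

Let $r\leq\frac12$ be a positive multiple of $\epsilon$. For a vertex $v$ of $\Gamma_n$ and $i\neq j$, let $e$ be the edge leaving $v$ in the third direction. Let $\square$ be the square of side $r$ in the $i,j$ directions based at the far end of $e$. Define
$$\Omega_{ij}=r^{-2}\,h_e\,(\im h_\square)\,h_e^{-1},$$
$$\hat H_r=\epsilon^3\sum_{v\in\Gamma_n}\sum_{i\neq j}\big(N\,Y^i\times Y^j+N^iY^j\big)\cdot\Omega_{ij}.$$
The factors in each term commute, so $\hat H_r$ is symmetric. It is also gauge invariant. The operator in the theorems is the one with the smallest loops, $\hat H=\hat H_\epsilon$.

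The two fluxes, the edge $e$ and the four sides of $\square$ lie on seven different lines, so their expectation values factorize. By Lemma \ref{hol}, $\langle h_\square\rangle$ is $U_\square$ times a \emph{real} number $1+O(\kappa)$. Since $\im U_\square=r^2F_{ij}(v)+O(r^3)$, the factor $r^{-2}$ does no harm:
\begin{equation}\label{curv}
r^{-2}\langle\im h_\square\rangle=F_{ij}(v)+O(\kappa+r).
\end{equation}
Expanding around $U_e$ and using Lemma \ref{hol} again gives $\langle h_e\xi h_e^{-1}\rangle=\xi+O(\kappa+\epsilon)$ for $|\xi|=1$. Together with (\ref{Y}) this yields
$$\langle\hat H_r\rangle=H+O(\kappa+r).$$
The case $r=\epsilon$ completes the proof of Theorem \ref{main}(i).

Larger loops also give small fluctuations. Lemma \ref{hol} shows that $\|(\Omega_{ij}-F_{ij}(v))\psi\|\leq C(r+\sqrt\kappa/r^2)$. By the product structure and (\ref{Y}), $\|(\hat H_r-H)\psi\|$ obeys the same bound. For $r$ of order $\epsilon+\kappa^{1/6}$ this bound is $O(\epsilon+\kappa^{1/6})$.

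\section{An uncertainty relation}

We now turn to the lower bounds. In this section $\psi$ is an arbitrary state. The area controls only first moments of the fluxes, so variances cannot be used. We work with finite translations instead.

\subsection{Adding up commutators}

Let $T$ be self-adjoint and $\cv=e^{\ii sT/t}$ with $s>0$. Let $\phi$ and $b$ be bounded real functions with $\cv\phi\cv^*=\phi+sb$. Put $u^\pm=(\cv^{\pm1}-1)\psi$ and $\eta=\|u^+\|=\|u^-\|$. From $[\cv,\phi]=sb\cv$ and $|e^{\ii x}-1|^2\leq2|x|$ we get
\begin{align}
\langle u^-,\phi\psi\rangle-\langle\phi\psi,u^+\rangle&=s\langle b\cv\rangle,\label{c1}\\
|\langle b\cv\rangle-1|&\leq\|(b-1)\psi\|+\eta,\label{c2}\\
\eta^2&\leq2s\langle|T|\rangle/t.\label{c3}
\end{align}

\begin{lemma}\label{many}
Let $J,D\geq1$ be integers, $M=2^{D+1}$ and $0<\alpha\leq\frac1{128}$. Let $T_{jz}$ be self-adjoint operators, for $0\leq j<J$ and $0\leq z<M$. Let $\phi_x$ be bounded real functions, for $x\in\{0,\dots,M-1\}^J$, with $\|\phi_x\psi\|\leq\alpha$. Suppose that for every $s>0$ each pair $T_{jz},\phi_x$ has a function $b=b_{xjz}$ as above, with
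$$b_{xjz}=0\quad\text{if }z>x_j,\qquad\|(b_{xjz}-1)\psi\|\leq\tfrac1{64}+s\quad\text{if }z\leq x_j .$$
Then the average of $\langle|T_{jz}|\rangle$ over $j$ and $z$ is at least $2^{-12}\,t\sqrt J\,D/\alpha$.
\end{lemma}

\begin{proof}
Let $I$ run over the dyadic intervals in $\{0,\dots,M-1\}$ with at least four points. They have $D$ different sizes. Let $\chi_I$ and $\tilde\chi_I$ vanish outside $I$ and take the values $(1,1,-1,-1)$ and $(-1,1,1,-1)$ on its four quarters. Each of the two families is orthogonal. Therefore the matrix
$$W(y,z)=\sum_I|I|^{-1}\tilde\chi_I(y)\chi_I(z)$$
has operator norm at most one. Moreover
\begin{equation}\label{W}
\sum_yW(y,z)=0,\quad\sum_y|W(y,z)|\leq D,\quad\frac1M\sum_y\sum_{z\leq y}W(y,z)=\frac D8 .
\end{equation}
For the last identity let $|I|=4q$. On $I$ the partial sums of $\chi_I$ are $1,\dots,2q,2q-1,\dots,0$, and their pairing with $\tilde\chi_I$ is $2q^2=|I|^2/8$.

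Take $s=2\alpha/(\sqrt JD)\leq\frac1{64}$. Let $\bar\eta^2$ be the average of $\eta_{jz}^2$, and assume that $\bar\eta\leq\frac1{32}$. With $\bbE_x$ the uniform average over $x$, consider
$$\Theta=\bbE_x\sum_{j,z}W(x_j,z)\,s\,\langle b_{xjz}\cv_{jz}\rangle .$$
By (\ref{c2}) and (\ref{W}),
$$|\Theta|\geq sJD\big(\tfrac18-\tfrac1{32}-\bar\eta\big)\geq\tfrac1{16}sJD=\tfrac18\alpha\sqrt J .$$
On the other hand, the $x_j$ are independent and the columns of $W$ sum to zero. Terms with different $j$ are thus orthogonal, and
$$\bbE_x\Big\|\sum_{j,z}W(x_j,z)u^\pm_{jz}\Big\|^2=\sum_j\frac1M\sum_y\Big\|\sum_zW(y,z)u^\pm_{jz}\Big\|^2\leq J\bar\eta^2 .$$
Now (\ref{c1}) and the Cauchy--Schwarz inequality give $|\Theta|\leq2\alpha\sqrt J\bar\eta\leq\frac1{16}\alpha\sqrt J$, a contradiction. Hence $\bar\eta>\frac1{32}$, and (\ref{c3}) gives the claim.
\end{proof}

\subsection{Holonomies against fluxes and areas}

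Let $Q=[0,\rho)^3$, where $\rho=2^{-n_0}$ is small and depends only on the classical fields. On $Q$ put $\nu_v=E^1(v)/|E^1(v)|$, and choose unit vectors $\xi_v\perp\nu_v$ with $|\xi_v-\xi_0|\leq C\rho$. A \emph{cross section} is a square $Q\cap\{x_1=\text{const}\}$ with corners at vertices of $\Gamma_n$. For a vertex $v$ of $\Gamma_n$, let $S_v$ be the half-open square of side $\epsilon$ which is normal to direction 1 and has its included corner at $v$. In the rest of this section, sums over $v$ run over vertices of $\Gamma_n$.

\begin{proposition}\label{unc}
There is $\delta_0>0$, depending only on the classical fields, such that the following holds for $n\geq n_0+4$ and $0<\delta\leq\delta_0$.
\begin{enumerate}
\item[(a)] Suppose $|\langle h_p\rangle-U_p|\leq\delta$ for all $p\in\cp$. For any real numbers $c_v$ there is a cross section $S$ with
$$\sum_{v\in S}\big\langle|\xi_v\cdot\hat F^{S_v}-c_v|\big\rangle\geq c\,\kappa/\sqrt\delta .$$
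\item[(b)] If $\psi$ is in addition a product over the edges of $\Gamma_n$, then $\kappa$ can be replaced by $t\epsilon^{-5/2}$ in (a).
\item[(c)] Suppose only that $k\geq2$ and $|\langle\re h_p\rangle-\re U_p|\leq\delta$ for all closed $p\in\cp$. Then some cross section has $\langle\hat A_S\rangle\geq c\,\kappa/\sqrt{\delta+\epsilon^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
$$J=\min\Big(\Big\lceil\frac K4\Big\rceil,\frac{\rho}{16\epsilon}\Big),\qquad M=\frac{\rho}{4J\epsilon}=2^{D+1}.$$
Then $J\geq\rho K/16$ and $D\geq\max(1,d-n_0-4)$, so $\sqrt JD\geq c\sqrt Kd$.

Take a line of $\Gamma_n$ through $Q$ in direction 1, and number its vertices starting from $x_1=0$. Its first $4MJ$ edges form $J$ stretches of $4M$ edges. For $x$ as in Lemma \ref{many} we define a path $p_x$ from vertex $0$. In stretch $j$ it follows the line from $4Mj$ to $4Mj+2x_j+2$. If this is the last stretch, it stops. Otherwise it takes one step in direction $+2$, follows the neighboring line to the end of the stretch, and steps back.

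The path has $4J-3\leq K$ pieces and length at most $2\rho$, so it lies in $\cp$ together with its subpaths. Let $v_{jz}$ be vertex number $4Mj+2z+1$. If $z\leq x_j$, then $p_x$ runs straight through $v_{jz}$, which divides it as $p'p''$. If $z>x_j$, then $p_x$ does not meet $v_{jz}$.

(a) Take $\phi_x=\xi_0\cdot(h_{p_x}-U_{p_x})$ and $T_{jz}=\xi_v\cdot\hat F^{S_v}-c_v$ with $v=v_{jz}$. By (\ref{meansq}) we may take $\alpha=\sqrt{2\delta}$. For $z>x_j$ we have $b=0$. For $z\leq x_j$, conjugation by $\cv$ inserts $e^{s\xi_v}$ at $v$, so
$$b=\xi_0\cdot\Big(h_{p'}\frac{e^{s\xi_v}-1}{s}h_{p''}\Big),\quad|b-1|\leq|h_{p'}-1|+|h_{p''}-1|+|\xi_v-\xi_0|+s .$$
Thus $\|(b-1)\psi\|\leq2\alpha+C\rho+s$, and Lemma \ref{many} applies when $\rho$ and $\delta_0$ are small. There are $(\rho/\epsilon)^2$ lines, each with $\rho/(4\epsilon)$ points $v_{jz}$. The sum over all $v\in Q$ is therefore at least
$$c\,\epsilon^{-3}\,t\sqrt Kd/\sqrt\delta=c\,\epsilon^{-1}\kappa/\sqrt\delta .$$
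One of the $\rho/\epsilon$ cross sections carries at least the average.

(b) For the edges of the line which start in $Q$, write $\langle h_e\rangle=\mu_eU'_e$ with $\mu_e\geq0$ and $U'_e\in G$. In a product state $\prod_e\mu_e\geq1-\delta$. Hence the positive numbers $\alpha_e^2=\langle|h_e-U'_e|^2\rangle=2(1-\mu_e)$ have sum at most $4\delta$.

Let $v$ be the initial vertex of $e$, and let $T$ be as in (a). Take $\phi=2(\xi_vU'_e)\cdot h_e$ and $s=\alpha_e$. Conjugation by $\cv$ sends $h_e$ to $e^{s\xi_v/2}h_e$, so both $\|\phi\psi\|$ and $\|(b-1)\psi\|$ are at most $2\alpha_e$. Then (\ref{c1}) and (\ref{c2}) give $1-2\alpha_e-\eta\leq4\eta$, so $\eta\geq\frac16$. By (\ref{c3}), $\langle|T|\rangle\geq t/(72\alpha_e)$. By convexity the average of this along the line is at least $ct\epsilon^{-1/2}/\sqrt\delta$. Now sum over the lines as in (a).

(c) For $v$ on the line, let $q_v$ be the path from vertex $0$ which takes one step in direction $-2$, follows that neighboring line, and steps back to $v$. Close $p_x$ to a loop $l_x$ by running the corresponding $q$ backwards. The loops $l_x$ and $p'q_v^{-1}$ have at most $4J\leq K$ pieces and belong to $\cp$. They bound coordinate areas $O(\epsilon)$, so their classical holonomies are $1+O(\epsilon)$. For each of these loops, therefore,
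$$\langle|h-1|^2\rangle=2-2\langle\re h\rangle\leq2\delta+C\epsilon^2=:\alpha^2 .$$
Take $\phi_x=\xi_0\cdot h_{l_x}$ and $T_{jz}=(h_{q_v}^{-1}\xi_0h_{q_v})\cdot\hat F^1(v)$ with $v=v_{jz}$. The flux $\hat F^1(v)$ does not act on the edges of $q_v$. So $T_{jz}$ is self-adjoint, $|T_{jz}|\leq|\hat F^1(v)|$, and $b=0$ for $z>x_j$. For $z\leq x_j$, with $u=h_{p'}h_{q_v}^{-1}$,
$$b=\xi_0\cdot\Big(u\,\frac{e^{s\xi_0}-1}{s}\,u^{-1}h_{l_x}\Big),\qquad\|(b-1)\psi\|\leq3\alpha+s .$$
As $\epsilon<\rho$, the number $\alpha$ is small. We apply Lemma \ref{many} and sum as in (a).
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
Let $\delta=\delta(\psi)$, which is positive because $|\langle h_e\rangle|<1$. By decreasing $c$ we may assume $\delta\leq\delta_0$ and $n\geq n_0+4$. At each vertex $v'\in S_v$ of the lattice carrying $\psi$, apply (\ref{op}) to
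$$\nu_v\cdot\hat F^1(v'),\qquad|\xi_v\cdot\hat F^1(v')|,\qquad(\nu_v\times\xi_v)\cdot\hat F^1(v').$$
Operators at different $v'$ commute, so summing gives, for $0\leq\theta\leq\frac\pi2$,
\begin{equation}\label{angle}
\cos\theta\;\nu_v\cdot\hat F^{S_v}+\sin\theta\;|\xi_v\cdot\hat F^{S_v}|\leq\hat A_{S_v}.
\end{equation}

Let $S$ be a cross section. The sum of $\langle\hat F^{S_v}\rangle-F^{S_v}$ over any rectangle in $S$ has norm at most $\delta$. The first differences of $\nu$ are $O(\epsilon)$ and its mixed second differences are $O(\epsilon^2)$. Summation by parts in both variables gives
$$\sum_{v\in S}\nu_v\cdot\langle\hat F^{S_v}\rangle=\sum_{v\in S}\nu_v\cdot F^{S_v}+O(\delta)=A(S)+O(\delta+\epsilon^2).$$
In the last step we used $\nu_v\cdot\nu_x=1-O(\epsilon^2)$ for $x\in S_v$. Now sum (\ref{angle}) over $v$ with $\theta=\sqrt{\delta+\epsilon^2}$, and use $\langle\hat A_S\rangle\leq A(S)+\delta$. The result is
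$$\sum_{v\in S}\big\langle|\xi_v\cdot\hat F^{S_v}|\big\rangle\leq\frac{(1-\cos\theta)A(S)+C\theta^2}{\sin\theta}\leq C\sqrt{\delta+\epsilon^2}.$$
Comparison with Proposition \ref{unc}(a) for $c_v=0$ gives $\kappa\leq C(\delta+\epsilon^2)$, which is (ii). Part (b) gives (iii) in the same way.
\end{proof}

Proposition \ref{unc}(c) proves the necessity of $\kappa\to0$ in Theorem \ref{gauss}, since $\langle\hat A_S\rangle$ stays bounded when $\delta^{\rm inv}\to0$. We can also say what happens when the order of the limits is reversed.

\begin{corollary}\label{order}
Fix $t>0$. Let $\psi_n$ be states which reproduce the holonomies of all straight paths in $\Gamma_n$ of length at most $1$ to within $\delta_0$. Then for large $n$ some rectangle has $\langle\hat A_S\rangle\geq c\,t\,n4^n$, and some flux component has standard deviation at least $c\,t\,n$.
\end{corollary}

\begin{proof}
Use Proposition \ref{unc}(a) with $k=0$. For the area take $c_v=0$ and apply (\ref{angle}) with $\theta=\frac\pi2$. For the flux take $c_v=\langle\xi_v\cdot\hat F^{S_v}\rangle$ and note that the sum has at most $4^n$ terms.
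\end{proof}

\section{The Gauss constraint}

It remains to construct the states of Theorem \ref{gauss}. We start from the state $\psi$ in (\ref{state}) and carry its charges away along a tree in a finer lattice. This is the maximal tree gauge \cite{Cr} read backwards. The tree has to be chosen so that it adds no volume and little area.

\subsection{The charge of a set of vertices}

For a set $\Lambda$ of vertices of $\Gamma_n$, let $X=\sum_{v\in\Lambda}\sum_i(\cR^{e_+}_\xi-\cl^{e_-}_\xi)$. This field generates the gauge transformation by $e^{s\xi}$ on $\Lambda$. Put $\xi\cdot\hat G(\Lambda)=-\ii tX$.

\begin{lemma}\label{charge}
For $|\xi|=1$ we have $\|\xi\cdot\hat G(\Lambda)\psi\|\leq C\epsilon^2\big(\sqrt{\kappa|\Lambda|}+\epsilon^2|\Lambda|\big)$.
\end{lemma}

\begin{proof}
By Lemma \ref{mom} each vertex contributes $\epsilon^3\xi\cdot\sum_i(\partial_iE^i+[A_i,E^i])+O(\epsilon^4)$ to the mean. The first term vanishes by the classical Gauss constraint.

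For the variance we use (\ref{var}). The field $X$ acts on each $h_I$ separately, preserves its Haar measure, and moves it only if $I$ has an end point in $\Lambda$. So $X\log\varrho$ is a sum of at most $6d|\Lambda|$ independent terms with mean zero. By (\ref{balance}) and (\ref{onecopy}), $t^2\bbE(X\log\varrho)^2\leq C\epsilon^4\kappa|\Lambda|$.

The function $X\Phi$ involves at most $6|\Lambda|$ edges. By property 3 it depends on at most $12d|\Lambda|$ of the $w_I$, and it is $C\epsilon^2$-Lipschitz in each. The Efron--Stein inequality \cite{St} bounds the variance of a function of independent variables by the sum of its mean variances in one variable at a time. It gives $\Var(X\Phi)\leq C\epsilon^4d\sigma^2|\Lambda|\leq C\epsilon^4\kappa|\Lambda|$.
\end{proof}

\subsection{The tree and the invariant state}

Consider the dyadic subcubes of $[-\frac\epsilon4,1-\frac\epsilon4)^3$ with side $\ell\geq\epsilon$. If $\ell>\epsilon$, join the center of the cube to the centers of its eight children by moving $\pm\ell/4$ in direction 1, then in direction 2, then in direction 3. A cube of side $\epsilon$ has center $v+\frac\epsilon4(1,1,1)$, with $v$ a vertex of $\Gamma_n$. Join this center to $v$ by moving $-\epsilon/4$ in the directions $1,2,3$ in turn.

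The segments of a cube enter the interior of a child only along the child's axis in direction 3. The later segments meet this axis only at the child's center. So we obtain an embedded tree, the three dimensional H-tree, rooted at the center $o$ of the largest cube. All centers have coordinates which are odd multiples of $\epsilon/4$. Hence the tree meets $\Gamma_n$ only along the final steps. Let $\gamma_v$ be the path in the tree from $o$ to $v$.

To deal with the root, take the two plaquettes of $\Gamma_{n+3}$ in the first and third quadrant of the $1,2$ plane at $o$. Call their holonomies $l_1,l_2$. Where $\im l_1$ and $\im l_2$ are linearly independent they define an oriented orthonormal frame, by the Gram--Schmidt process. Let $g_o\in G/\{\pm1\}$ rotate this frame to the standard one. Let $f_0(l_1,l_2)$ be smooth, compactly supported in this set, invariant under simultaneous conjugation, and of norm one. Define
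$$g_v=g_oh_{\gamma_v},\qquad\tilde h_e=g_vh_eg_{v'}^{-1}\quad\text{for an edge $e$ of $\Gamma_n$ from $v$ to $v'$},$$
$$\Psi=\mathcal D\psi:=f_0(l_1,l_2)\,\psi(\tilde h).$$
The sign of $g_o$ cancels in $\tilde h$, and $\Psi$ is a smooth function on $\ca_{n+3}$. A gauge transformation $u$ sends $g_v$ to $g_vu_v^{-1}$ and fixes $\tilde h$. Thus $\Psi$ is gauge invariant.

Every edge of $\Gamma_n$ contains an edge of $\Gamma_{n+3}$ outside the tree and the plaquettes. Given the holonomies on the tree and the plaquettes, the $\tilde h_e$ are therefore independent and Haar distributed. So $\mathcal D$ is an isometry. For closed $p$ in $\Gamma_n$ we have $\re h_p=\re\tilde h_p$. The Wilson loops thus have the same expectation values in $\Psi$ as in $\psi$, with error $O(\kappa)$.

\subsection{The expectation values}

Put $\tau=\sqrt\kappa+\epsilon$.

\emph{Vertices outside $\Gamma_n$.} At a vertex of $\Gamma_{n+3}$ which is not a vertex of $\Gamma_n$, the edges on which $\Psi$ depends use at most two directions. The volume operator there annihilates $\Psi$.

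If such a vertex lies on a rectangle $S$, the edges at it which are normal to $S$ lie neither on $\Gamma_n$ nor on the two plaquettes. Only edges of the tree contribute to the area. A translation of such an edge multiplies $g_v$ on the left by one common element, for all $v$ in the set $\Lambda$ behind the edge. Hence the edge contributes at most $C\max_a\|\hat G_a(\Lambda)\psi\|$. The plane of $S$ meets at most $4\ell^{-2}$ normal segments belonging to cubes of side $\ell$, and for these $|\Lambda|\leq(\ell/\epsilon)^3$. By Lemma \ref{charge} the total is at most
$$C\sum_\ell\ell^{-2}\epsilon^2\Big(\sqrt\kappa\,(\ell/\epsilon)^{3/2}+\ell^3/\epsilon\Big)=C\sum_\ell\Big(\sqrt{\kappa\epsilon/\ell}+\epsilon\ell\Big)\leq C\tau,$$
where $\ell$ runs over $\epsilon,2\epsilon,\dots,1$.

\emph{Vertices of $\Gamma_n$.} At a vertex $v$ of $\Gamma_n$, five of the six adjacent fine edges enter $\Psi$ only through the $h_e$. The sixth leaves $v$ in direction 3 and is also the last edge of $\gamma_v$. Multiplying it on the left by $e^{s\xi}$ sends $g_v$ to $g_ve^{-s\xi}$. Therefore
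\begin{equation}\label{dress}
\xi\cdot Y^i\Psi=(g_v\xi g_v^{-1})\cdot\mathcal D(\tilde Y^i\psi),\qquad\tilde Y^i=Y^i-\tfrac12\delta_{i3}\,\epsilon^{-2}\hat G(\{v\}).
\end{equation}
By (\ref{Y}) and Lemma \ref{charge}, $\|(\tilde Y^i_a-E^i_a(v))\psi\|\leq C\tau$. With the functions $y^i=g_v^{-1}E^i(v)g_v$ we get
\begin{equation}\label{Yy}
\|(Y^i_a-y^i_a)\Psi\|\leq C\tau,\qquad\|[Y^i_a,y^j_b]\|\leq Ct\epsilon^{-2}\leq C\tau .
\end{equation}

Let $Z$ be either $\sum_a(Y^i_a)^2$ or $\det Y^i_a$. The same polynomial in $y$ is a constant $\zeta$, namely $|E^i(v)|^2$ or $\det E(v)$. Put
$$\mathcal C=1-t^2\epsilon^{-4}\sum_{e,a}(\cR^e_a)^2,$$
where $e$ runs over the six fine edges. This operator commutes with all $Y^i_a$, and $(Y^i_a)^2\leq\mathcal C$. The argument for (\ref{dress}), applied to each edge separately, gives $\langle\mathcal C\rangle\leq C$.

Let $\Pi$ project onto $\mathcal C\leq\omega^2$, where $\omega\geq1$. In each monomial of $\Pi Z\Psi$, replace the rightmost $Y$ by $y$, commute this $y$ to the left of the remaining $Y$'s, and repeat. By (\ref{Yy}) this shows $\|\Pi(Z-\zeta)\Psi\|\leq C\omega^2\tau$. On the range of $1-\Pi$ we have
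$$\sqrt{|Z|}+\sqrt{|\zeta|}\leq C\,\mathcal C^{3/4}\leq C\omega^{-1/2}\mathcal C .$$
Using (\ref{sqrt}) and choosing $\omega=\tau^{-2/5}$, we find
$$\big|\langle\sqrt{|Z|}\rangle-\sqrt{|\zeta|}\big|\leq C(\omega^2\tau+\omega^{-1/2})\leq C\tau^{1/5}.$$
So all areas and volumes have error $O(\tau^{1/5})$.

\emph{The Hamilton constraint.} In $\langle\Psi,\hat H\Psi\rangle$ move one flux of each quadratic term onto the left vector and apply (\ref{dress}). The fluxes and $\Omega_{ij}$ are rotated by the same $g_v$, which drops out. What remains are terms $\langle\tilde Y^i_a\psi,\Omega^c_{ij}\tilde Y^j_b\psi\rangle$ and $\langle\psi,\Omega^a_{ij}\tilde Y^j_a\psi\rangle$.

The operators $\tilde Y$ act only on the three lines through $v$, and the sides of $\square$ lie on four other lines. We may thus replace $\epsilon^{-2}\im h_\square$ by its mean (\ref{curv}), which is bounded. Replacing $\tilde Y$ by $E(v)$ and $h_e$ by $1$ then costs $O(\tau)$. Hence $\langle\hat H\rangle=H+O(\tau)$.

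Altogether $\delta^{\rm inv}(\Psi)\leq C\tau^{1/5}$, and Theorem \ref{gauss} is proved.

\section{Discussion}

Let $L$ be the size of space, so that $t$ is of order $\ell_P^2/L^2$. For paths with a bounded number of corners, the condition $\kappa\to0$ says that the physical spacing satisfies
$$\epsilon L\gg\ell_P\sqrt{\log(L/\ell_P)}.$$
A state can thus look classical almost down to the Planck length, but the logarithm cannot be removed. For arbitrary paths, and for product states, the condition is $\epsilon L\gg\ell_P^{4/5}L^{1/5}$. The merging of the two limits proposed in \cite{STW} therefore holds for all states. A geometric mean, on the other hand, is forced only by the choice of product states or by paths with many corners.

It was suggested in \cite{AG} that the continuum limit should be taken first, with states peaked on ever smaller edges. Corollary \ref{order} shows that this fails whenever the peaking is uniform, and that dropping the area operator does not save the flux fluctuations. The corollary does not exclude limits taken one fixed path at a time, smeared observables, or renormalized operators.

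The results are kinematical and concern the torus with Euclidean signature. The states do not solve the Hamilton and diffeomorphism constraints, and we have not restored an action of the diffeomorphism group. Areas are tested on coordinate rectangles only. Small fluctuations of the constraint operator were shown only for the state (\ref{state}), with loops of a suitably chosen size. For gauge invariant states we have found the threshold but not the optimal rate.

Finally, the thresholds rely on the area operator. If only holonomies and fluxes are required to have vanishing mean square errors, Proposition \ref{unc}(a) still forces $tn\to0$. We do not know the sharp condition in that case.

\end{document}
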